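\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{nota}[df]{Notation}
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{cor}[df]{Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\aut}{\mathrm{Aut}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\orb}{\mathrm{orb}}

\begin{document}

\title[Holomorphic VOA with small Griess algebras]{Suzuki $2$-groups and
holomorphic vertex operator algebras of central charge $48$ and $72$ with
small Griess algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

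\begin{abstract}
We construct two strongly rational holomorphic vertex operator algebras with
zero weight one subspace as orbifolds of tensor powers of the $E_8$ lattice
vertex operator algebra:
\begin{itemize}
\item[(1)] one of central charge $48$, whose Griess algebra has dimension $6$; and
\item[(2)] one of central charge $72$, whose Griess algebra has dimension $2$.
\end{itemize}
The smallest dimensions obtained before were $48$ and $12$, and it had been
suggested that $48$ is optimal for lattice orbifolds. The dimension $6$ is
exactly the lower bound predicted by the theory of topological modular forms.
\end{abstract}

\maketitle

\section{Introduction}

Extremal vertex operator algebras (VOAs) were introduced by H\"ohn \cite{H1}.
He showed that a holomorphic VOA of central charge $c$ has a primary vector of
positive weight at most $[c/24]+1$, and he called the VOA extremal if no such
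vector occurs earlier. The Moonshine VOA \cite{FLM} is an example for $c=24$.
Witten \cite{Wi} proposed that extremal VOAs of central charge $24k$ describe
pure gravity in three dimensions. The next cases, $c=48$ and $c=72$, have
received much attention. In both of them an extremal VOA would have $V_1=0$ and
a one-dimensional Griess algebra $V_2$. No example is known, and under standard
assumptions the Monster cannot act on one of central charge $48$ \cite{Ga,H2}.

It is therefore natural to ask how close one can get. Gem\"unden and Keller
\cite{GK1,GK2} studied more than $150$ cyclic and non-abelian orbifolds of
extremal lattice VOAs. Their best examples have $V_1=0$ and
\[
\dim V_2=48 \quad (c=48),\qquad \dim V_2=12\quad (c=72).
\]
To our knowledge these are the smallest values in the literature. They gave
evidence that $48$ may be optimal for lattice orbifolds, and that their examples
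for $c=72$ may be close to optimal \cite[Introduction]{GK2}. Large gaps in
conformal field theory are also the subject of the recent preprint \cite{JT}.

In the other direction, Lin and Pei \cite{LP} derived a restriction from the
Segal--Stolz--Teichner conjecture on topological modular forms. It predicts that
the constant term of the character of a holomorphic theory of central charge
$12n$ is divisible by $24/\gcd(24,n)$. This would exclude extremal VOAs for
$c=48$ and $c=72$. For $c=48$ the constant term is $\dim V_2$, so the prediction
is that $\dim V_2$ is a positive multiple of $6$.

For $c=48$ the question is thus where the minimum lies between the predicted
bound $6$ and the record $48$. We show that the predicted bound is attained, and
by a lattice orbifold. In particular, $48$ is not optimal. The main result is
the following.

\begin{thm}\label{main}
There are strongly rational holomorphic VOAs $\tilde V$ with $\tilde V_1=0$ such that
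\begin{itemize}
\item[(1)] $\tilde V$ is an orbifold of $V_{E_8}^{\otimes 6}$, it has central
charge $48$, and $\dim\tilde V_2=6$; and
\item[(2)] $\tilde V$ is an orbifold of $V_{E_8}^{\otimes 9}$, it has central
charge $72$, and $\dim\tilde V_2=2$.
\end{itemize}
\end{thm}

Theorem \ref{main} is unconditional and its proof uses no computer. We do not
decide whether extremal VOAs exist for these central charges. That $6$ is the
minimum depends on the prediction of \cite{LP}, which we do not prove, and we do
not know whether $2$ can be lowered to $1$ in (2).

Our starting point is an idea of Chen and Lam \cite[Section 5]{CL}. They work in
$V_{E_8}^{\otimes n}$ and remove the weight one subspace by means of the diagonal
action. They then act on the remaining Ising vectors by permutations and by
inner automorphisms of the separate factors. We use groups of the same kind, but
we take their orbifolds. The diagonal group is replaced by a finite subgroup of
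$E_8(\C)$, and the inner automorphisms are taken from a code, so that the Ising
vectors disappear as well. Codes over the group $2^5$ used below are implicit in
Shimakura's construction of the Moonshine VOA from $V_{\sqrt2E_8}^+$ \cite{Sh}.
The further ingredient for $c=48$ is a Suzuki $2$-group of order $2^{10}$. It
fixes only the conformal element in weight two, and all its twisted modules have
weight larger than $1/3$. The lattices we start from have many roots, in contrast
with those of \cite{GK1,GK2}.

The article is arranged as follows. Section 2 collects the facts on lattice VOAs
and on orbifolds that we need. In Section 3, we introduce the finite subgroups of
$E_8(\C)$ and compute their invariants, their twisted weights and part of their
cohomology. In Section 4, we construct the VOA of central charge $48$ and
determine its Griess algebra and its character. Section 5 treats central charge
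$72$.

\section{Preliminary}

All VOAs are over $\C$. A VOA is \emph{strongly rational} if it is simple,
self-contragredient, of CFT type, rational and $C_2$-cofinite. It is
\emph{holomorphic} if it is its only irreducible module. Let $V$ be strongly
rational and holomorphic, and let $g\in\aut V$ have finite order. Then $V$ has a
unique irreducible $g$-twisted module $V(g)$ \cite{DLM}. We write $\Delta(g)$ for
the lowest weight of $V(g)$.

\subsection{Tensor powers of $V_{E_8}$}

\begin{nota}
Let $U=V_{E_8}$, with conformal element $\omega$. Then $\g=U_1$ is the Lie algebra
of type $E_8$, $\dim U_2=4124$, and $E=\aut U$ is the group $E_8(\C)$
\cite{FLM,DN}. For a finite set $X$, let $U^X$ be the tensor product of copies of
$U$ indexed by $X$. It is a holomorphic lattice VOA of central charge $8|X|$. A
superscript $(x)$ refers to the factor with index $x$. The group
$E^X\rtimes \mathrm{Sym}(X)$ acts on $U^X$, and $d:E\to E^X$ is the diagonal map.
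\end{nota}

We have
\begin{equation}\label{low}
(U^X)_1=\bigoplus_{x}\g^{(x)},\qquad
(U^X)_2=\bigoplus_{x}U_2^{(x)}\ \oplus\ \bigoplus_{\{x,y\}}\g^{(x)}\otimes\g^{(y)},
\end{equation}
where $\{x,y\}$ runs over the $2$-subsets of $X$.

\begin{rem}\label{ising}
The vectors in $(U^X)_2$ fixed by $d(E)$ are spanned by the $\omega^{(x)}$ and by
one further vector for each pair $\{x,y\}$. This vector can be taken to be the
Ising vector $e^{x,y}$ of \cite{CL}, whose Miyamoto involution is the
transposition $(x\,y)$. So a diagonal group alone never gives a small Griess
algebra.
\end{rem}

The formulas for $\Delta$ in the next lemma come from the construction of twisted
modules in \cite{BK,BDM}.

\begin{lem}\label{formula}
Let $g$ be an automorphism of finite order of $U$ or of $U^X$.
\begin{enumerate}
\item Suppose that $g\in E$ stabilizes a Cartan subalgebra of $\g$ and acts on it
as a map $w$ with eigenvalues $e^{2\pi i\lambda_j}$, where $0<\lambda_j<1$ for
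all $j$. Then
\[
\Delta(g)=\frac14\sum_{j=1}^8\lambda_j(1-\lambda_j),\qquad
\tr_{U_2}\,g=\tr\, w+\frac{(\tr\, w)^2+\tr\, w^2}{2}.
\]
\item If $g=\exp(2\pi i\,v_{(0)})\in E$ with $v\in \mathbb{Q}\otimes E_8$, then
$\Delta(g)=\frac12\min_{\be\in E_8}\la v+\be,v+\be\ra$.
\item If $g=(g_x)\in E^X$, then $U^X(g)=\bigotimes_x U(g_x)$ and
$\Delta(g)=\sum_x\Delta(g_x)$.
\item If the image of $g\in E^X\rtimes\mathrm{Sym}(X)$ in $\mathrm{Sym}(X)$ is a
product of $|X|/3$ disjoint $3$-cycles, then $\Delta(g)\geq 8|X|/27$. Equality
holds when $g\in\mathrm{Sym}(X)$.
\end{enumerate}
\end{lem}

For the trace in (1), realize $U$ as a lattice VOA with respect to the given
Cartan subalgebra $\mathfrak h$. Since $w$ fixes no non-zero lattice vector, only
the subspace $\mathfrak h(-2)\oplus S^2\mathfrak h(-1)$ of $U_2$ contributes.

\subsection{Orbifold construction}

In this subsection, $V$ is strongly rational and holomorphic, and $G\leq\aut V$ is
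a finite solvable group with $\Delta(g)>0$ for all $g\neq1$.

\begin{thm}[\cite{CM,Ki,Mc,DNR}; see also Theorem 3.1 of \cite{GR}]\label{double}
The VOA $V^G$ is strongly rational. The modules $V(g)$, $g\in G$, are the simple
objects of a braided $G$-crossed fusion category. This category is tensor
equivalent to $\mathrm{Vec}_G^{\al}$ for a class
$\al=\al(V,G)\in H^3(G,\C^\times)$, and its equivariantization is the module
category of $V^G$.
\end{thm}

\begin{df}
The class $\al(V,G)$ is the \emph{anomaly} of $G$. A \emph{trivialization} for $G$
is an associative system of isomorphisms $V(g)\boxtimes V(h)\to V(gh)$, taken up
to rescaling the modules $V(g)$.
\end{df}

Trivializations exist if and only if the anomaly is trivial. In that case they
form a torsor under $H^2(G,\C^\times)$.

\begin{thm}[Corollary 2 of \cite{EG}; see also Section 2 of \cite{GK2}]\label{orbifold}
A trivialization for $G$ determines, for each $g\in G$, a grading preserving
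linear action of $C_G(g)$ on $V(g)$. For $g=1$ this is the given action, and $g$
acts on $V(g)$ as $e^{\pm2\pi iL(0)}$, the sign being a matter of convention. The
sum
\[
V^{\orb(G)}=\bigoplus_{[g]}V(g)^{C_G(g)}
\]
over the conjugacy classes of $G$ is a strongly rational holomorphic VOA. It
contains $V^G$ as a subVOA with the same conformal element.
\end{thm}

\begin{rem}\label{natural}
The action in Theorem \ref{orbifold} is obtained by composing the crossed braiding
with the chosen isomorphisms. Thus anomalies, trivializations and these actions
are all defined within the category of Theorem \ref{double}, and they have the
following standard properties.
\begin{enumerate}
\item They are compatible with restriction to subgroups of $G$.
\item They are compatible with tensor products. In particular,
$\al(V\otimes V',G\times G')$ is the product of the pullbacks of $\al(V,G)$ and
$\al(V',G')$. For a product of trivializations, $(h,h')$ acts on
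$V(g)\otimes V'(g')$ factor by factor.
\item An automorphism of $V$ which normalizes $G$ fixes $\al(V,G)$. It also acts on
the torsor of trivializations, and the elements of $G$ act trivially on it.
\end{enumerate}
\end{rem}

\begin{lem}\label{odd}
Let $G$ be elementary abelian of order $p$ or $p^2$, where $p$ is an odd prime. If
$\Delta(g)\in\frac1p\Z$ for all $g\in G$, then $\al(V,G)$ is trivial.
\end{lem}

\begin{proof}
The cyclic case is proved in \cite{EMS}. If $|G|=p^2$, then
$H^3(G,\C^\times)\cong H^4(G,\Z)$ is the space of quadratic forms on $G$. A
quadratic form is zero if it vanishes on every cyclic subgroup.
\end{proof}

\section{A Suzuki $2$-group acting on $V_{E_8}$}

In this section, we study some subgroups of the group $2^{5+10}.GL_5(2)$, which was
found in $E_8(\C)$ by Alekseevskii and by Thompson.

\begin{thm}[\cite{Al,G1,CLSS,G2}]\label{jordan}
The group $E$ has an elementary abelian subgroup $Z$ of order $2^5$ such that
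$Q=C_E(Z)$ is a special group of order $2^{15}$ with center $Z$ and
$N_E(Z)/Q\cong GL(Z)$. As a $GL(Z)$-module, $Q/Z$ is isomorphic to $\Lambda^2Z$ or
to its dual. Moreover, $E$ has no elementary abelian subgroup of order $2^{10}$.
\end{thm}

For a character $\chi$ of $Z$, let $\g_\chi$ be the corresponding eigenspace in $\g$.
The following decomposition is due to Thompson.

\begin{lem}\label{cartan}
We have $\g^Z=0$, and $\g_\chi$ is a Cartan subalgebra for each $\chi\neq1$.
\end{lem}

\begin{proof}
The space $\g^Z$ is the Lie algebra of the finite group $Q$, so it is zero. Since
$N_E(Z)$ is transitive on the $31$ non-trivial characters, $\dim\g_\chi=8$. Now
$\g_\chi=\g^{\ker\chi}$ is the Lie algebra of a reductive subgroup of $E$, and
$[\g_\chi,\g_\chi]\subset\g^Z=0$. Hence it is the Lie algebra of a maximal torus.
\end{proof}

\begin{lem}\label{pairs}
Let $|X|\geq 2$, and let $N\leq Z^X$ be a subgroup whose projection to any two
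coordinates is onto $Z\times Z$. Then
\[
(U^X)_1^N=0\quad\text{ and }\quad (U^X)_2^N=\bigoplus_{x\in X}(U_2^Z)^{(x)}.
\]
\end{lem}

\begin{proof}
This follows from \eqref{low}, because $\g^Z=0$ and
$(\g\otimes\g)^{Z\times Z}=0$.
\end{proof}

\begin{nota}
The normalizer of a Singer cycle in $GL(Z)$ is a Frobenius group of order $155$.
By the Schur--Zassenhaus theorem, it lifts to a subgroup
$F=\la s\ra\rtimes\la f\ra$ of $N_E(Z)$, where $s$ has order $31$ and $f$ has order
$5$. Let $\F=\F_{32}$. Since cubing is a bijection of $\F$, there are a generator
$\xi$ of $\F^\times$ and an isomorphism $z:(\F,+)\to Z$ such that
\[
s\,z(a)\,s^{-1}=z(\xi^3a)\qquad\text{for all }a\in\F .
\]
\end{nota}

\begin{lem}\label{suzuki}
There is an $s$-invariant subgroup $K$ of order $2^{10}$, with $Z<K<Q$, which has
the following properties.
\begin{enumerate}
\item $W=K/Z$ can be identified with $\F$ so that $s$ acts as multiplication by $\xi$.
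\item Every element of $K\setminus Z$ has order $4$.
\end{enumerate}
\end{lem}

\begin{proof}
The eigenvalues of $s$ on $Z$ are the Galois conjugates of $\xi^3$. So its
eigenvalues on $\Lambda^2Z$ are the conjugates of $\xi^9$ and of $\xi^{15}$. Hence
$Q/Z$ has an $s$-invariant subgroup $W\cong\F$ on which $s$ acts as $\xi^e$, where
$e=15$ or $e=-15$. Let $K$ be its preimage in $Q$.

Squaring induces a quadratic map $W\to Z$ which commutes with $s$. It is non-zero,
since otherwise $K$ would be elementary abelian of order $2^{10}$. As $s$ is
transitive on $W\setminus\{0\}$, the map has the form $w\mapsto z(\gamma w^m)$,
where $\gamma\neq0$, $1\leq m\leq30$ and $em\equiv3 \pmod{31}$. This proves (2).

The degree of $w\mapsto w^m$ over $\F_2$ is the number of ones in the binary
expansion of $m$. If $e=15$, then $m=25$ and the degree is $3$, a contradiction.
Thus $e=-15\equiv16\pmod{31}$. Composing the identification $W\cong\F$ with the
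Frobenius map gives (1).
\end{proof}

In the final coordinates, squaring is a non-zero multiple of $w\mapsto w^3$. So $K$
is a Suzuki $2$-group in the sense of Higman \cite{Hi}.

\subsection{Twisted weights and invariants}

\begin{lem}\label{table}
Let $a\in F$ have order $5$. The following table gives $\Delta(g)$ and the trace of
$g$ on $U_2$.
\[
\begin{array}{l|cc}
 g&\Delta(g)&\tr_{U_2}\,g\\ \hline
 \text{an element of }Z\setminus\{1\}&1/2&28\\
 \text{an element of }K\setminus Z&3/8&-4\\
 \text{one of $16$ elements of }Za&2/5&-1\\
 \text{one of the other $16$ elements of }Za&3/10&3
\end{array}
\]
The element $a$ itself belongs to the third row. Moreover, $\Delta(g)=10/31$ for
$g\in Zs^j$ and $1\leq j\leq30$.
\end{lem}

\begin{proof}
Every element of $Q$ stabilizes every $\g_\chi$. If $g\in Z\setminus\{1\}$, choose
$\chi$ with $\chi(g)=-1$. Then $g$ acts on $\g_\chi$ as $-1$. If
$g\in K\setminus Z$, choose $\chi$ with $\chi(g^2)=-1$. Then $g$ acts on $\g_\chi$
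as an integral isometry whose square is $-1$. The first two rows now follow from
Lemma \ref{formula}\,(1).

The kernel of the Frobenius group $F$ has no non-trivial fixed points on $Z$ or on
$Q/Z$. So both are free $\F_2\la a\ra$-modules, of ranks $1$ and $2$, and
$|C_Q(a)|=8$. Let $\chi\neq1$ be a character fixed by $a$, and let $T$ be the
maximal torus with Lie algebra $\g_\chi$. The subgroup $\ker\chi$ lies in $T$, and
the other elements of $Z$ invert $T$. Hence the group
$T[2]\cong E_8/2E_8$ of elements of order at most $2$ in $T$ is contained in $Q$.

Let $w$ be the isometry of the lattice $E_8$ induced by $a$ on $\g_\chi$. Since
$w^5=1$, its fixed sublattice has rank $0$, $4$ or $8$. The rank is at most $3$,
because $|C_{T[2]}(a)|\leq8$. So $w$ has characteristic polynomial
$(t^4+t^3+t^2+t+1)^2$. Half of the elements of $Za$ act on $\g_\chi$ as $w$ and
the others act as $-w$. Lemma \ref{formula}\,(1) gives the last two rows.

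Finally, every element of $Zs^j$ is conjugate under $Z$ to $s^j$. This element
permutes the $31$ spaces $\g_\chi$ cyclically, so its fixed subalgebra has dimension
$8$. Therefore it is regular of order $31$, and its Kac coordinates
$s_0,\dots,s_8$ are positive integers with $\sum a_is_i=31$
\cite[Theorem 8.6]{Ka}. The marks $a_i$ have sum $30$, and only $a_0$ is equal to
$1$. Hence $s_0=2$ and the other coordinates are $1$. So $s^j$ is conjugate to
$\exp(2\pi i\,v_{(0)})$ with $v=\varrho/31$, where $\varrho$ is the Weyl vector.
Since $v$ lies in the fundamental alcove, it is shortest in $v+E_8$. As
$\la\varrho,\varrho\ra=620$, Lemma \ref{formula}\,(2) gives
$\Delta(s^j)=10/31$.
\end{proof}

\begin{prop}\label{inv}
We have $U_2^K=\C\omega$ and $\dim U_2^{ZF}=2$.
\end{prop}

\begin{proof}
By Lemma \ref{table},
\[
\dim U_2^K=\frac{4124+31\cdot28-992\cdot4}{1024}=1,\qquad
\dim U_2^Z=\frac{4124+31\cdot28}{32}=156 .
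\]
Decompose $U_2^Z$ into eigenspaces for $W$. The trivial eigenspace is $\C\omega$,
and an element of order $31$ in $F$ moves each of the others. So such an element
has trace $1$ on $U_2^Z$. An element of order $5$ in $F$ has trace
$\frac12(-1+3)=1$ on $U_2^Z$. Hence
$\dim U_2^{ZF}=(156+30+124)/155=2$.
\end{proof}

\subsection{Invariant cohomology classes}

Next we show that $s$ fixes very few cohomology classes. We use a simple fact:
\begin{equation}\label{digits}
\text{a sum of one to four powers of $2$ is never divisible by $31$.}
\end{equation}
Indeed, reducing the exponents modulo $5$ and merging equal terms turns such a sum
into a sum of at most four distinct numbers among $1,2,4,8,16$.

\begin{lem}\label{cohom}
Let $C$ be a direct sum of copies of the $\la s\ra$-module $Z$.
\begin{enumerate}
\item The groups $H^2(C,\C^\times)^s$ and $H^3(C,\C^\times)^s$ are trivial.
\item Let $1\to C\to H\to W\to1$ be a central extension on which $s$ acts
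compatibly. Then there is an injective homomorphism $\be\mapsto T_\be$ from
$H^3(H,\C^\times)^s$ to the group of $s$-invariant trilinear maps
$W\times C\times C\to\F_2$.
\item Let $p:H\to H'$ be an $s$-equivariant morphism of two such extensions which
induces the identity on $W$. Then
$T_{p^*\be}(w;c,c')=T_\be(w;p(c),p(c'))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be an elementary abelian $2$-group and $n\geq1$. Then $H^n(A,\C^\times)$
has exponent at most $2$, so it is a quotient of $H^n(A,\F_2)=S^nA^*$. The
eigenvalues of $s$ on $W^*$ are $\xi^{-2^i}$, and those on $C^*$ are
$\xi^{-3\cdot2^i}$. By \eqref{digits}, $1$ is not an eigenvalue of $s$ on any of
\[
S^2C^*,\qquad S^3C^*,\qquad S^3W^*,\qquad S^2W^*\otimes C^* .
\]
(For the first two, cancel the factor $3$. For the last, write $3=1+2$.) This
proves (1).

Now consider the Lyndon--Hochschild--Serre spectral sequence
\[
E_2^{i,j}=H^i(W,H^j(C,\C^\times))\Longrightarrow H^{i+j}(H,\C^\times).
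\]
We have just seen that $E_2^{0,3}$, $E_2^{2,1}$ and $E_2^{3,0}$ have no trivial
$\la s\ra$-composition factor. Therefore $H^3(H,\C^\times)^s$ embeds in
$E_\infty^{1,2}$. No differential ends at the position $(1,2)$, so
\[
E_\infty^{1,2}\subset E_2^{1,2}=\mathrm{Hom}(W,H^2(C,\C^\times)).
\]
The group $H^2(C,\C^\times)$ is the group of alternating bilinear maps
$C\times C\to\F_2$. This proves (2), and (3) is the naturality of the spectral
sequence.
\end{proof}

\begin{lem}\label{trilinear}
Let $T:W\times Z\times Z\to\F_2$ be an $s$-invariant trilinear map. Then
$T(w;z(a),z(a'))$ is an $\F$-linear combination of Frobenius powers of the two
monomials $w^{16}aa'^4$ and $w^{16}a^4a'$.
\end{lem}

\begin{proof}
The function is uniquely an $\F$-linear combination of the monomials
$w^{2^l}a^{2^i}a'^{2^j}$, with $i,j,l\in\Z/5\Z$. By invariance, a monomial can
occur only if $2^l\equiv-3(2^i+2^j)\pmod{31}$. For $j-i=0,\pm1,\pm2$, the right
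side is a power of $2$ times $25$, $22$, $16$, respectively. Only $16$ is a power of
$2$ modulo $31$. Hence $j-i=\pm2$, and $l$ is determined as stated.
\end{proof}

\section{The VOA of central charge $48$ and its Griess algebra}

Now we choose the code. It is given by a word of weight $6$ in an extended
double-error-correcting code of BCH type.

\begin{lem}\label{hexad}
There is a subset $X\subset\F$ with $|X|=6$ and
$\sum_{x\in X}x=\sum_{x\in X}x^5=0$.
\end{lem}

\begin{proof}
Since $\binom{32}{3}>32^2$, two distinct $3$-subsets of $\F$ have the same sum and
the same sum of fifth powers. Let $X$ be their symmetric difference. Then both sums
vanish on $X$, and $|X|\in\{2,4,6\}$. Clearly $|X|\neq2$. If $|X|=4$, then
$X=\{x,x+u,x+v,x+u+v\}$ with $u,v$ distinct and non-zero. The sum of fifth powers
is then $uv(u^3+v^3)\neq0$, a contradiction.
\end{proof}

\begin{nota}
In this section, $X$ is as in Lemma \ref{hexad} and $V=U^X$. We set
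\begin{align*}
C&=\{(z(a+bx))_{x\in X}\mid a,b\in\F\},\\
H&=\{(k\,z(bx))_{x\in X}\mid k\in K,\ b\in\F\}=d(K)\,C .
\end{align*}
Then $H$ is a subgroup of $K^X$ of order $2^{15}$, $C$ is central in $H$, and
$H/C=W$. The element $d(s)$ normalizes $H$, and $C\cong Z\oplus Z$ as an
$\la s\ra$-module.
\end{nota}

\begin{lem}\label{untw48}
We have $V_1^H=0$ and $V_2^H=\bigoplus_{x\in X}\C\omega^{(x)}$.
\end{lem}

\begin{proof}
For $x\neq y$, the pair $(a+bx,a+by)$ takes all values in $\F^2$. So Lemma
\ref{pairs} applies to $C$. Taking the $d(K)$-invariants and using Proposition
\ref{inv}, we obtain the result.
\end{proof}

\begin{lem}\label{tw48}
For all $g\in H\setminus\{1\}$, we have $\Delta(g)\geq9/4$.
\end{lem}

\begin{proof}
We use Lemmas \ref{formula}\,(3) and \ref{table}. If $g\notin C$, then all six
entries of $g$ lie in $K\setminus Z$, and $\Delta(g)=6\cdot\frac38=\frac94$.
Suppose that $g\in C$. A non-zero polynomial $a+bx$ has at most one root, so at
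least five entries of $g$ are non-trivial. Hence $\Delta(g)\geq\frac52$.
\end{proof}

\begin{prop}\label{anom48}
The anomaly $\al(V,H)$ is trivial.
\end{prop}

\begin{proof}
Let $\be=\al(U,K)$ and $\al=\al(V,H)$. For $x\in X$, let $p_x:H\to K$ be the
projection to the coordinate $x$. By Remark \ref{natural}, both classes are
$s$-invariant and $\al=\prod_{x\in X}p_x^*\be$.

Each $p_x$ commutes with $s$, maps $C$ to $Z$ and induces the identity on $W$. Let
$c,c'\in C$ be given by $a+bx$ and $a'+b'x$. Then Lemma \ref{cohom} gives
\begin{equation}\label{Tsum}
T_\al(w;c,c')=\sum_{x\in X}T_\be\bigl(w;z(a+bx),z(a'+b'x)\bigr).
\end{equation}
By the choice of $X$,
\[
\sum_{x\in X}(a+bx)(a'+b'x)^4
=6aa'^4+ba'^4\sum_{x\in X}x+ab'^4\Bigl(\sum_{x\in X}x\Bigr)^4
+bb'^4\sum_{x\in X}x^5=0 .
\]
The same holds with $c$ and $c'$ exchanged. So the right side of \eqref{Tsum} is
zero by Lemma \ref{trilinear}. Since $\al\mapsto T_\al$ is injective, $\al$ is
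trivial.
\end{proof}

The next theorem contains Theorem \ref{main}\,(1). As usual, we write
$J=j-744=q^{-1}+196884q+\cdots$.

\begin{thm}\label{c48}
For any trivialization for $H$, the VOA $\tilde V=V^{\orb(H)}$ is strongly rational
and holomorphic of central charge $48$, and $\tilde V_1=0$. Its Griess algebra has
a basis of six mutually orthogonal Virasoro vectors of central charge $8$. Its
character is
\[
J^2-393762=q^{-2}+6+42987520\,q+\cdots .
\]
\end{thm}

\begin{proof}
The orbifold exists by Proposition \ref{anom48} and Theorem \ref{orbifold}. By
Lemma \ref{tw48}, the twisted sectors contain no vector of weight at most $2$.
Hence $\tilde V_n=V_n^H$ for $n\leq2$, and Lemma \ref{untw48} gives $\tilde V_1$ and
$\tilde V_2$. The character is a polynomial of degree $2$ in $J$ \cite{H1}, so it is
determined by its coefficients up to the constant term.
\end{proof}

\begin{cor}
For central charge $48$, the divisor $6$ in the prediction of \cite{LP} cannot be
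replaced by a larger integer. If the prediction holds, then $6$ is the minimum of
$\dim V_2$ over the holomorphic VOAs of central charge $48$ to which it applies.
\end{cor}

\begin{rem}
The character in Theorem \ref{c48} is the extremal character plus $5$. By
comparison, the constant term of the character of a lattice VOA of rank $48$ is
always divisible by $24$ \cite[Theorem 12.1]{Bo}.
\end{rem}

\begin{rem}
The prediction of \cite{LP} is made for unitary theories. Unitarity plays no role
in our proofs. However, the fixed point VOAs in this article are unitary, and the
unitarity of their extensions follows by combining \cite{CGGH} with the recent
preprint \cite{OA}.
\end{rem}

\section{More about central charge $72$}

With nine tensor factors, the diagonal copy of $K$ is no longer available, since
$9\cdot\frac38\notin\frac14\Z$. On the other hand, we can now permute the factors
transitively. We replace $K$ by the group $F$ of odd order.

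\begin{nota}
In this section, $X=\F_3\times\F_3$ and $V=U^X$. Let $P\cong 3^2$ be the group of
translations of $X$. For triples $u=(u_0,u_1,u_2)$ and $v=(v_0,v_1,v_2)$ of
elements of $Z$, let $[u,v]\in Z^X$ be the element with entry $u_iv_j$ at $(i,j)$.
We set
\[
N=\{[u,v]\mid u_0u_1u_2=v_0v_1v_2=1\},\qquad G=N\rtimes(d(F)\times P).
\]
Then $N\cong Z^4$ as an $\la s\ra$-module, and $G$ is solvable of order
$2^{20}\cdot155\cdot9$.
\end{nota}

\begin{lem}\label{untw72}
We have $V_1^G=0$ and $\dim V_2^G=2$.
\end{lem}

\begin{proof}
Any two entries of $u$, and any two entries of $v$, can be prescribed freely. Two
distinct points of $X$ differ in at least one coordinate, so Lemma \ref{pairs}
applies to $N$. Since $P$ is transitive on $X$, we obtain $V_2^G\cong U_2^{ZF}$.
This space has dimension $2$ by Proposition \ref{inv}.
\end{proof}

\begin{lem}\label{tw72}
Let $g\in G\setminus\{1\}$. Then either $\Delta(g)>2$, or $g$ is conjugate to
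\[
g_t=[(1,t,t),(1,t,t)]\qquad\text{for some }t\in Z\setminus\{1\}.
\]
\end{lem}

\begin{proof}
Write $g=n\,d(a)\,\pi$ with $n\in N$, $a\in F$ and $\pi\in P$. If $\pi\neq1$, then
$\Delta(g)\geq\frac83$ by Lemma \ref{formula}\,(4). If $\pi=1$ and $a\neq1$, then all
entries of $g$ lie in $Za$. So $\Delta(g)\geq9\cdot\frac3{10}$ by Lemma \ref{table}.

It remains to consider $g=[u,v]\in N$. Let $m$ be the number of pairs $(i,j)$ with
$u_i=v_j$. Then $\Delta(g)=(9-m)/2$. A triple with product $1$ is either $(1,1,1)$,
or a cyclic shift of some $(1,t,t)$ with $t\neq1$, or it has three distinct entries.
If $u$ or $v$ has distinct entries, then $m\leq3$. If one of them is $(1,1,1)$, then
the other is not, and again $m\leq3$. If they are shifts of $(1,t,t)$ and
$(1,t',t')$ with $t\neq t'$, then $m=1$. In these cases $\Delta(g)\geq3$. In the
remaining case, $g$ is conjugate under $P$ to $g_t$.
\end{proof}

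\begin{prop}\label{anom72}
The anomaly $\al(V,G)$ is trivial.
\end{prop}

\begin{proof}
It suffices to consider the restrictions to the Sylow subgroups $N$, $P$,
$\la d(f)\ra$ and $\la d(s)\ra$. The restriction to $N$ is $s$-invariant, so it is
trivial by Lemma \ref{cohom}\,(1). For the non-trivial elements of the other three
groups, $\Delta$ is equal to $8/3$, $18/5$ and $90/31$, respectively. So Lemma
\ref{odd} applies to each of them.
\end{proof}

The module $V(g_t)$ does have vectors of weight $2$. The next lemma shows that they
do not survive in the orbifold.

\begin{lem}\label{border}
For any trivialization for $G$ and any $t\in Z\setminus\{1\}$, we have
$V(g_t)_2^N=0$.
\end{lem}

\begin{proof}
First we identify the action of $N$. The class $\al(U,Z)$ is $s$-invariant, so it is
trivial by Lemma \ref{cohom}\,(1). The number of trivializations for $Z$ is
$|H^2(Z,\C^\times)|=2^{10}$, which is prime to $31$. Hence one of them is fixed by
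$s$. Its ninth tensor power restricts to a trivialization for $N$ which is fixed by
$d(s)$.

The given trivialization for $G$ also restricts to one for $N$. This is fixed by
$d(s)$ as well, because $d(s)\in G$. The two trivializations for $N$ differ by an
element of $H^2(N,\C^\times)^s$, so they are equal by Lemma \ref{cohom}\,(1).
Therefore $N$ acts factor by factor on $V(g_t)$.

The entries of $g_t$ are equal to $t$ at the four points
\[
(0,1),\quad(0,2),\quad(1,0),\quad(2,0),
\]
and they are trivial elsewhere. So $V(g_t)_2$ is the tensor product of four copies
of the lowest weight space $U(t)_{1/2}$ and five vacuum vectors. The group $Z$ fixes
the vacuum vector, and $t$ acts on $U(t)_{1/2}$ as $e^{\pm2\pi iL(0)}=-1$. Now let
\[
h=[(t,t,1),(1,1,1)]\in N .
\]
The entries of $h$ at the four points above are $t,t,t,1$. Hence $h$ acts on
$V(g_t)_2$ as $(-1)^3=-1$.
\end{proof}

We can now prove Theorem \ref{main}\,(2).

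\begin{thm}\label{c72}
For any trivialization for $G$, the VOA $\tilde V=V^{\orb(G)}$ is strongly rational
and holomorphic of central charge $72$. Moreover, $\tilde V_1=0$ and
$\dim\tilde V_2=2$.
\end{thm}

\begin{proof}
The orbifold exists by Proposition \ref{anom72} and Theorem \ref{orbifold}. We have
$\Delta(g_t)=2$ and $N\leq C_G(g_t)$. So by Lemmas \ref{tw72} and \ref{border}, no
twisted sector contributes a vector of weight at most $2$ to $\tilde V$. The result
follows from Lemma \ref{untw72}.
\end{proof}

Thus, up to a scalar, $\tilde V$ has just one primary vector of weight $2$ and none
of weight $1$.

\end{document}
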